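\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\reg{\operatorname{reg}}
\newcommand\bl{\operatorname{bl}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\K{\mathbb{K}}
\newcommand\PP{\mathbb{P}}
\newcommand\M{\mathcal{M}}
\newcommand\C{\mathcal{C}}
\newcommand\U{\mathcal{U}}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Level and pseudo-Gorenstein ideals of arbitrary regularity]{Level and pseudo-Gorenstein binomial edge ideals of arbitrary regularity}
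\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize all level and all pseudo-Gorenstein binomial edge ideals, over any field, by counting the blocks that remain when a cut set is deleted from the graph. To this end we find the degrees of the generators of the canonical module, and hence the regularity, of every Cohen-Macaulay binomial edge ideal. For cactus graphs we list both classes explicitly.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be a field, let $S=\K[x_1,\dots,x_n,y_1,\dots,y_n]$, and let $G$ be a simple graph on $[n]$. The binomial edge ideal $J_G=(x_iy_j-x_jy_i:\{i,j\}\in E(G))$ goes back to \cite{HHHKR} and \cite{Oh}. Bolognini, Macchia and Strazzanti conjectured in \cite{BMS22} that $S/J_G$ is Cohen-Macaulay exactly when $G$ is accessible, which is a condition on the cut sets of $G$, and they have recently proved this in \cite{BMS26}. Among connected graphs, only the paths give Gorenstein rings \cite{GM}.

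Two classes of rings lie between the Gorenstein and the Cohen-Macaulay ones. A Cohen-Macaulay standard graded algebra is \emph{level} if its canonical module is generated in one degree \cite{St}. It is \emph{pseudo-Gorenstein} if the lowest nonzero component of its canonical module has dimension one \cite{EHHM}.

Rinaldo and Sarkar \cite{RS} classified the level rings $S/J_G$ of regularity $2$, the pseudo-Gorenstein ones of regularity $3$, and both classes for bipartite graphs. They asked for characterizations for cactus graphs, chains of cycles, chordal graphs and traceable graphs \cite[Questions 7.1 and 7.2]{RS}. The last Betti numbers have been studied for other special families, such as block graphs \cite{HR} and cones and fan graphs \cite{MR}. Formulas for the regularity of Cohen-Macaulay binomial edge ideals were also limited to special families, see \cite{JK,BS}. The closest to ours is that of Bhardwaj and Saha \cite{BS}, who treated chains of cycles with whiskers by counting the blocks of induced block graphs.

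In this paper we characterize both properties with no restriction on the graph or on the regularity. Write $\bl(H)$ for the number of blocks of a graph $H$ that have at least one edge. Call a cut set $T$ \emph{essential} if no vertex of $T$ has all its neighbors outside $T$ in the union of two blocks of $G\setminus T$. For a connected graph $G$ we prove the following.
\begin{itemize}
\item $S/J_G$ is level if and only if $G$ is accessible and $\bl(G\setminus T)=\bl(G)$ for every essential cut set $T$ (Theorem \ref{thm:level}).
\item $S/J_G$ is pseudo-Gorenstein if and only if $G$ is accessible, exactly one cut set $T$ maximizes $\bl(G\setminus T)$, and for this set $G\setminus T$ is a disjoint union of paths (Theorem \ref{thm:pseudo}).
\end{itemize}
In particular, neither property depends on the field, and the two questions of \cite{RS} have a positive answer.

In Section \ref{sec:cut} we attach to each cut set a Cohen-Macaulay quotient of $S/J_G$, defined by a block graph. In Section \ref{sec:partitions} we study chain complexes indexed by partitions of sets of vertices. In Section \ref{sec:canonical} we use these complexes to show that the canonical modules of the quotients generate the canonical module of $S/J_G$. It follows that, for accessible $G$, one has $\beta_{n-1,n-1+j}(S/J_G)\neq0$ exactly when $j=\bl(G\setminus T)$ for an essential cut set $T$, and that $\reg(S/J_G)$ is the largest of these numbers.

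Section \ref{sec:main} contains the two characterizations. As consequences, a level graph of regularity $r$ has exactly $r-1$ cut vertices, and for a pseudo-Gorenstein graph the difference $n-r$ is odd. In Section \ref{sec:cactus} we turn the criteria into explicit lists for cactus graphs.

\section{Cut sets and the block construction}\label{sec:cut}
We begin with notation. Let $G$ be a graph on $V=[n]$. For $U,T\subseteq V$ we write $G[U]$ for the induced subgraph on $U$, we put $G\setminus T=G[V\setminus T]$, and we let $c(T)=c_G(T)$ be the number of connected components of $G\setminus T$. A vertex is \emph{simplicial} if its neighbors form a clique. The graph $G_v$ is obtained from $G$ by joining any two neighbors of $v$. A \emph{block} is a maximal connected subgraph that has no cut vertex. Isolated vertices count as blocks, and we call the other blocks \emph{nontrivial}. A path between two vertices of a block never leaves that block.

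A set $T\subseteq V$ is a \emph{cut set} if each of its vertices is adjacent to at least two components of $G\setminus T$. We denote by $\M(G)$ the family of cut sets. It contains $\emptyset$, and none of its members contains a simplicial vertex. By \cite[Section 3]{HHHKR}, the minimal primes of $J_G$ are the ideals
\[
\pp_T=(x_i,y_i:i\in T)+(x_iy_j-x_jy_i: i,j\text{ lie in the same component of }G\setminus T)
\]
with $T\in\M(G)$, and $\pp_T$ has height $n+|T|-c(T)$. So, for connected $G$, the ideal $J_G$ is unmixed if and only if $c(T)=|T|+1$ for all $T\in\M(G)$, and then it has height $n-1$. The graph $G$ is \emph{accessible} if $J_G$ is unmixed and every nonempty $T\in \M(G)$ contains a vertex $t$ with $T\setminus\{t\}\in\M(G)$.

\begin{theorem}[{\cite[Theorem 3.5]{BMS22}, \cite[Theorem 2.3]{BMS26}}]\label{thm:CM}
The ring $S/J_G$ is Cohen-Macaulay if and only if $G$ is accessible.
\end{theorem}

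The ring $S/J_G$ is the tensor product of the rings of the components of $G$. Hence it is Cohen-Macaulay, level or pseudo-Gorenstein if and only if all of these are, and it is enough to treat connected graphs.

\begin{lemma}\label{lem:unmixed}
Let $G$ be connected and let $J_G$ be unmixed.
\begin{enumerate}
\item For every $T\subseteq V$ we have $c(T)\leq|T|+1$, with equality if and only if $T\in\M(G)$.
\item If $T\in\M(G)$, then every vertex of $G\setminus T$ lies in at most two blocks of $G\setminus T$.
\item Let $T\in\M(G)$, let $B$ be a block of $G\setminus T$, and let $A\subseteq V(B)$ consist of cut vertices of $G\setminus T$. Then $B\setminus A$ is connected or empty.
\item If all vertices of a block $B$ of $G$ are cut vertices of $G$, then for some $v\in V(B)$ the neighbors of $v$ outside $B$ form a clique.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $t\in T$ is adjacent to at most one component of $G\setminus T$, then removing $t$ from $T$ strictly increases $c(T)-|T|$. After finitely many such steps we reach a cut set, where this number equals $1$.

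(2) If a vertex $u$ lies in $k\geq2$ blocks of $G\setminus T$, then $c(T\cup\{u\})=|T|+k$. By (1), $k=2$.

(3) Let $B\setminus A$ have $k$ components. Deleting $A$ splits the component of $G\setminus T$ that contains $B$ into $k+|A|$ pieces, since each vertex of $A$ cuts off one branch disjoint from $B$. Thus $c(T\cup A)=|T|+|A|+k$, and $k\leq1$ by (1).

(4) For $v\in V(B)$, let $H_v$ be the component of $G\setminus v$ disjoint from $B$. Suppose that each $v$ has two non-adjacent neighbors in $H_v$, and let $T_v\subseteq V(H_v)$ be a minimal set separating them in $H_v$. Every vertex of $T_v\cup\{v\}$ is adjacent to the two components of $H_v\setminus T_v$ that contain these neighbors. So $T_v\cup\{v\}\in\M(G)$, which gives $c_{H_v}(T_v)=|T_v|+1$. For the same reason $T=V(B)\cup\bigcup_vT_v$ is a cut set. But $c(T)=\sum_v(|T_v|+1)=|T|$, a contradiction.
\end{proof}

In particular, if $n\geq 2$ and $G$ has $\kappa$ cut vertices, then (2) shows that $\bl(G)=\kappa+1$.

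The next lemma is essentially contained in \cite[Section 4]{BMS22} and \cite[Section 2]{BMS26}.

\begin{lemma}\label{lem:accessible}
Let $G$ be connected and accessible.
\begin{enumerate}
\item For every vertex $v$, the graph $G_v$ is accessible and $\M(G_v)=\{T\in\M(G):v\notin T\}$.
\item If $G$ is not complete, then every simplicial vertex is adjacent to a cut vertex.
\item Let $v$ be a cut vertex with $G\setminus v=H_1\sqcup H_2$. Assume that each $H_i$ contains a neighbor $s_i$ of $v$ that is simplicial in $G$. Then $H_1$ and $H_2$ are accessible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is \cite[Lemma 4.5]{BMS22}.

(2) Let $s$ be simplicial, and let $N$ be the clique formed by $s$ and its neighbors. The vertices of $N$ that have a neighbor outside $N$ form a nonempty cut set. By accessibility, this set contains a cut vertex.

(3) Let $T\in\M(H_1)$. Since $s_1\notin T$, the set $T\cup\{v\}$ is a cut set of $G$. Hence $c_{H_1}(T)=|T|+1$, and $J_{H_1}$ is unmixed. Let $T\neq\emptyset$. Using the accessibility of $G$ at most twice, we find $t\in T$ such that, with $T'=T\setminus\{t\}$, one of $T'\cup\{v\}$ and $T'$ is a cut set of $G$. In the first case $c_{H_1}(T')=|T'|+1$. In the second case $c_{H_1}(T')\geq c_G(T')=|T'|+1$, because $v$ is adjacent to $s_1$. In both cases $T'\in\M(H_1)$ by Lemma \ref{lem:unmixed}(1). The argument for $H_2$ is the same.
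\end{proof}

We grade $S$ by $\mathbb{Z}^n$ with $\deg x_i=\deg y_i=e_i$, and we put $\mathbf{2}=(2,\dots,2)$. Degrees are compared componentwise, and $|b|$ is the sum of the entries of $b$. If $R$ is a $\mathbb{Z}^n$-graded Cohen-Macaulay quotient of $S$ of dimension $n+1$, its canonical module is $\omega_R=\Ext_S^{n-1}(R,S(-\mathbf{2}))$. It has exactly $\beta_{n-1,\mathbf{2}-b}(R)$ minimal generators of degree $b$.

\begin{cons}\label{cons}
Let $T\in\M(G)$. Let $\widehat G_T$ be the graph on $V\setminus T$ obtained by completing each block of $G\setminus T$ to a clique, and set
\[
Q_T=(x_i,y_i:i\in T)+J_{\widehat G_T},\qquad R_T=S/Q_T.
\]
Then $J_G\subseteq Q_T\subseteq\pp_T$. Define $b_T\in\mathbb{N}^n$ by
\[
b_T(i)=\begin{cases}
0&\text{if $i\in T$ or $i$ is a cut vertex of $G\setminus T$,}\\
2&\text{if $i$ is an isolated vertex of $G\setminus T$,}\\
1&\text{otherwise.}
\end{cases}
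\]
\end{cons}

The following lemma is a multigraded form of the product formula for Betti polynomials in \cite[Proposition 3]{HR}.

\begin{lemma}\label{lem:RT}
Let $G$ be connected, let $J_G$ be unmixed, and let $T\in\M(G)$. Then $R_T$ is Cohen-Macaulay of dimension $n+1$. The module $\omega_{R_T}$ is minimally generated by $\prod_B(|V(B)|-1)$ elements of degree $b_T$, where $B$ runs over the nontrivial blocks of $G\setminus T$. Moreover, $|b_T|=n+1-\bl(G\setminus T)$.
\end{lemma}
\begin{proof}
For each $B$, the Eagon-Northcott complex resolves the quotient of $S$ by the $2$-minors on the columns $V(B)$. It has length $|V(B)|-1$, and its last module is generated by $|V(B)|-1$ elements of degree $\sum_{i\in V(B)}e_i$. Let $F$ be the tensor product of these complexes and of the Koszul complex on $x_i,y_i$, $i\in T$. Its length is
\[
2|T|+\sum_B(|V(B)|-1)=2|T|+(n-|T|-c(T))=n-1.
\]
At a prime not containing $Q_T$, one of the factors is split exact, so $F$ is exact there. As $Q_T\supseteq J_G$ has height at least $n-1$, the acyclicity lemma shows that $F$ is the minimal free resolution of $R_T$. Thus $R_T$ is Cohen-Macaulay of dimension $n+1$. The last module of $F$ has the stated rank. It is generated in degree $2\sum_{i\in T}e_i+\sum_B\sum_{i\in V(B)}e_i$, which equals $\mathbf{2}-b_T$ by Lemma \ref{lem:unmixed}(2). The total degree of this vector is $n-1+\bl(G\setminus T)$.
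\end{proof}

\begin{definition}
A cut set $T$ is \emph{essential} if there is no $t\in T$ whose neighbors outside $T$ all lie in the union of two (possibly trivial) blocks of $G\setminus T$. In particular, $\emptyset$ is essential.
\end{definition}

\begin{example}\label{ex:F3}
Let $F_3$ be the $4$-cycle $(v_1,v_2,u_2,u_1)$ with a leaf attached to $v_1$ and a leaf attached to $v_2$. It is accessible, with cut sets $\emptyset$, $\{v_1\}$, $\{v_2\}$, $\{v_1,v_2\}$, $\{v_1,u_2\}$ and $\{v_2,u_1\}$. The first three are the essential ones, and each of them leaves three nontrivial blocks.
\end{example}

\begin{lemma}\label{lem:essential}
Let $G$ be connected, let $J_G$ be unmixed, and let $T\in\M(G)$.
\begin{enumerate}
\item If $T$ is not essential, then there is a cut set $T'\subsetneq T$ with $Q_{T'}\subseteq Q_T$.
\item If $T$ is essential and $T'\in\M(G)$ satisfies $Q_{T'}\subseteq\pp_T$ and $b_{T'}\leq b_T$, then $T'=T$.
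\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t\in T$ have all its neighbors outside $T$ in the blocks $B_1$ and $B_2$. Since $T$ is a cut set, these blocks lie in different components and $t$ is adjacent to both. For $T'=T\setminus\{t\}$ we get $c(T')=c(T)-1$, so $T'\in\M(G)$. Let $H$ be obtained from $\widehat G_T$ by adding $t$ and joining it to all vertices of $B_1$ and $B_2$. All blocks of $H$ are cliques and $G\setminus T'$ is a subgraph of $H$, so $\widehat G_{T'}$ is a subgraph of $H$. Since $J_H\subseteq Q_T$, we obtain $Q_{T'}\subseteq Q_T$.

(2) Comparing linear forms gives $T'\subseteq T$. We claim that, for every block $B$ of $G\setminus T'$, the graph $B\setminus T$ is empty or contained in a block of $G\setminus T$.

If $i,j\in V(B)\setminus T$, then $x_iy_j-x_jy_i\in Q_{T'}\subseteq\pp_T$. So $i$ and $j$ are joined by a path in $G\setminus T$, and this path lies in $B$. Thus $B\setminus T$ is connected or empty. Every vertex of $A=T\cap V(B)$ is adjacent to two components of $G\setminus T$, so it has a neighbor outside $T\cup V(B)$. Hence it is a cut vertex of $G\setminus T'$.

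Suppose that $B\setminus T$ has a cut vertex $w$. Then $w$ is a cut vertex of $G\setminus T$, and so $b_{T'}(w)\leq b_T(w)=0$. As $w\notin T'$, this means that $w$ is a cut vertex of $G\setminus T'$. But $B\setminus(A\cup\{w\})$ is disconnected, contrary to Lemma \ref{lem:unmixed}(3). This proves the claim.

A vertex $t\in T\setminus T'$ would lie in at most two blocks of $G\setminus T'$, and these contain all its neighbors outside $T$. By the claim, $T$ would not be essential. Hence $T'=T$.
\end{proof}

\section{Complexes of partitions}\label{sec:partitions}
In this section we prove the combinatorial statement behind the description of the canonical module. Fix $W\subseteq V$, and let $\U$ be a family of sets $U$ with $W\subseteq U\subseteq V$. Assume that $\U$ is \emph{convex}, that is, it contains every set lying between two of its members. Then the $\K$-vector space with basis $\U$ is a chain complex, with $U$ in degree $|U|$ and
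\[
\partial U=\sum_{u\in U,\ U\setminus\{u\}\in\U}(-1)^{|\{w\in U\,:\,w<u\}|}\,(U\setminus\{u\}).
\]
A vertex $u\notin W$ is an \emph{apex} of $\U$ if $\U$ is stable under adding and removing $u$. If $\U$ has an apex, then the complex is the mapping cone of an isomorphism, so it is exact.

For $U\supseteq W$, the components of $G[U]$ induce a partition of $W$, which can only become coarser when $U$ grows. Let $\pi$ be a partition of $W$ into $|\pi|$ parts. The sets $U$ that induce $\pi$ form a convex family $\U(G,\pi)$, and we denote its complex by $\C(G,\pi)$.

\begin{remark}\label{rem:kunneth}
Let $G=H_1\sqcup\dots\sqcup H_k$. Then $\C(G,\pi)=0$ unless each part of $\pi$ lies in some $H_i$. In that case $\C(G,\pi)$ is, up to the signs of the basis elements, the tensor product of the complexes $\C(H_i,\pi_i)$, where $\pi_i$ consists of the parts lying in $H_i$.
\end{remark}

Now let $G$ be connected and accessible. If $U\in\U(G,\pi)$, then $|\pi|\leq c(V\setminus U)\leq n-|U|+1$. So $\C(G,\pi)$ vanishes in degrees greater than $n+1-|\pi|$. Let $Z(G,\pi)$ be its space of cycles of degree $n+1-|\pi|$, which is also its homology in this degree.

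We say that a cut set $T$ is \emph{adapted} to $W$ if $T\cap W=\emptyset$ and every vertex outside $T\cup W$ is a cut vertex of $G\setminus T$. For such $T$, let $Z_T(G,\pi)\subseteq Z(G,\pi)$ consist of the cycles that are linear combinations of sets disjoint from $T$.

\begin{proposition}\label{prop:cycles}
Let $G$ be connected and accessible, and let $\pi$ be a partition of a set $W\subseteq V$. Then $H_p(\C(G,\pi))=0$ for $p\neq n+1-|\pi|$, and
\[
Z(G,\pi)=\sum_{T\text{ adapted to }W}Z_T(G,\pi).
\]
\end{proposition}

The passage to $G_v$ in Case I below, and the splitting at a cut vertex adjacent to a simplicial vertex in Case V, also occur in the proof of \cite[Theorem 2.3]{BMS26}.

\begin{proof}
We use induction on $n$ and, for fixed $n$, descending induction on the number of edges.

\smallskip\noindent\emph{Case I. The set $W$ contains a vertex $v$ that is not simplicial.}
For every $U$ containing $v$, the components of $G[U]$ and $G_v[U]$ have the same vertex sets. Hence $\C(G,\pi)=\C(G_v,\pi)$. For the same reason, and by Lemma \ref{lem:accessible}(1), the cut sets adapted to $W$ are the same in $G$ and in $G_v$. The graph $G_v$ is accessible and has more edges than $G$, so induction applies.

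\smallskip\noindent\emph{Case II. Some simplicial vertex is not in $W$.}
This vertex is an apex of $\U(G,\pi)$, so $\C(G,\pi)$ is exact and both assertions hold.

\smallskip
From now on $W$ is the set of all simplicial vertices. If $G$ is complete, then $W=V$. In that case $\C(G,\pi)$ is $\K$ in degree $n$ if $|\pi|=1$ and is zero otherwise, and $\emptyset$ is adapted to $W$. So we may assume that $G$ is not complete.

\smallskip\noindent\emph{Case III. For some cut vertex $v$, a part of $\pi$ meets both components of $G\setminus v$.}
Let $w_1,w_2$ be vertices of this part in different components of $G\setminus v$. Let $\pi^+$ be the partition of $W\cup\{v\}$ obtained by adding $v$ to this part. Every $U\in\U(G,\pi)$ contains a path from $w_1$ to $w_2$, and this path passes through $v$. Hence $\C(G,\pi)=\C(G,\pi^+)$. Since $v$ is not simplicial, Case I applies to $\pi^+$. It remains to note that if $T$ is adapted to $W\cup\{v\}$ and $Z_T(G,\pi^+)\neq0$, then $w_1$ and $w_2$ are joined by a path in $G\setminus T$. So $v$ is a cut vertex of $G\setminus T$, and $T$ is adapted to $W$.

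\smallskip
In the last two cases we assume that Case III does not occur.

\smallskip\noindent\emph{Case IV. Some block $B$ of $G$ is disjoint from $W$.}
Let $v_1,\dots,v_k$ be the cut vertices of $G$ in $B$. Let $H_j$ be the component of $G\setminus v_j$ disjoint from $B$, and put $W_j=W\cap V(H_j)$. Then $W=W_1\sqcup\dots\sqcup W_k$, and each part of $\pi$ lies in a single $W_j$. Let $\U$ be the family of sets $U\supseteq W$ whose induced partition has the same restriction as $\pi$ to every $W_j$. This family is convex. Let $L$ be its complex.

Whether two vertices of $W_j$ are joined in $G[U]$ depends only on $U\cap(V(H_j)\cup\{v_j\})$. So any vertex of $B$ other than $v_1,\dots,v_k$ is an apex of $\U$. If there is no such vertex, Lemma \ref{lem:unmixed}(4) gives a vertex $v_j$ whose neighbors in $H_j$ form a clique. A path between vertices of $W_j$ can then bypass $v_j$, so $v_j$ is an apex. In both cases $L$ is exact.

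Put $q=|\pi|$ and $d=n+1-q$. A set $U\in\U$ induces either $\pi$ or a strictly coarser partition $\pi'$. In the latter case a part of $\pi'$ meets two of the sets $W_j$, so the proposition holds for $\pi'$ by Case III. Let $L^r\subseteq L$ be the subcomplex spanned by the sets that induce a partition with at least $r$ parts. Then $L^q=\C(G,\pi)$. For $r<q$, the quotient $L^r/L^{r+1}$ is a direct sum of complexes $\C(G,\pi')$ with $|\pi'|=r$, so its homology is concentrated in degree $n+1-r$. Therefore
\[
H_p(L/L^q)=0\ \text{ for }p\leq d,\qquad\text{and}\qquad H_{d+1}(L/L^{q-1})=0.
\]

As $L$ is exact, its differential induces isomorphisms $H_{p+1}(L/L^q)\to H_p(L^q)$. The first vanishing thus gives $H_p(\C(G,\pi))=0$ for $p<d$. The second shows that $H_{d+1}(L^{q-1}/L^q)$ maps onto $H_{d+1}(L/L^q)\cong Z(G,\pi)$. Hence $Z(G,\pi)$ is spanned by the boundaries in $L$ of elements $z\in Z_T(G,\pi')$, where $|\pi'|=q-1$ and $T$ is adapted to $W$. The boundary of such an element involves only sets disjoint from $T$, so it lies in $Z_T(G,\pi)$.

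\smallskip\noindent\emph{Case V. Every block of $G$ meets $W$.}
In each block choose a simplicial vertex of $G$ and, by Lemma \ref{lem:accessible}(2), a cut vertex adjacent to it. This cut vertex lies in the same block. There are more blocks than cut vertices, so the same cut vertex $v$ is chosen for two blocks. Thus $G\setminus v=H_1\sqcup H_2$, where each $H_i$ contains a neighbor $s_i\in W$ of $v$. By Lemma \ref{lem:accessible}(3), $H_1$ and $H_2$ are accessible.

Each part of $\pi$ lies in $H_1$ or in $H_2$. In particular $s_1$ and $s_2$ belong to different parts, so no member of $\U(G,\pi)$ contains $v$. By Remark \ref{rem:kunneth},
\[
\C(G,\pi)\cong\C(H_1,\pi_1)\otimes\C(H_2,\pi_2).
\]
By induction and the K\"unneth formula, the homology is concentrated in degree
\[
(|V(H_1)|+1-|\pi_1|)+(|V(H_2)|+1-|\pi_2|)=n+1-|\pi|,
\]
and it is the sum of the spaces $Z_{T_1}(H_1,\pi_1)\otimes Z_{T_2}(H_2,\pi_2)$ with $T_i\in\M(H_i)$ adapted to $W\cap V(H_i)$. The set $T=T_1\cup T_2\cup\{v\}$ satisfies $c(T)=|T|+1$, so it is a cut set of $G$. It is adapted to $W$, and the corresponding tensor product lies in $Z_T(G,\pi)$.
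\end{proof}

\section{Canonical module}\label{sec:canonical}
We now relate the complexes of Section \ref{sec:partitions} to local cohomology with respect to the graded maximal ideal $\mm$ of $S$. For a graph $H$ with $V(H)\subseteq[n]$, put
\[
R_H=S/\big(J_H+(x_i,y_i:i\notin V(H))\big).
\]
Fix $b\in\mathbb{N}^n$, and let $W=\{i:b(i)>0\}$. For $\sigma\subseteq[n]$ write $b(\sigma)=\sum_{i\in\sigma}b(i)$, and for a partition $\pi$ of $W$ set
\[
M_\pi=\bigotimes_{\sigma\in\pi}H^1\big(\PP^1,\mathcal{O}(-b(\sigma))\big).
\]
The next lemma is a variant of the Hochster type formula of \`Alvarez Montaner \cite{AM}. We prove it because we need its compatibility with quotient maps.

\begin{lemma}\label{lem:spectral}
Let $W\subseteq V(H)$. There is a spectral sequence
\[
E_2^{p,q}(H)=\bigoplus_{|\pi|=q}\Hom_\K\big(H_p(\C(H,\pi)),M_\pi\big)\ \Longrightarrow\ H_\mm^{p+q}(R_H)_{-b},
\]
where $\pi$ runs over the partitions of $W$.

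Let $H'$ be a graph with $W\subseteq V(H')\subseteq V(H)$ that contains $H[V(H')]$. Assume that the components of $H[U]$ and $H'[U]$ have the same vertex sets whenever $W\subseteq U\subseteq V(H')$. Then the surjection $R_H\to R_{H'}$ induces a morphism of spectral sequences, given on $E_2$ by the inclusions $\C(H',\pi)\subseteq\C(H,\pi)$.
\end{lemma}
\begin{proof}
Let $D_i$ be the complex $S_{x_i}\oplus S_{y_i}\to S_{x_iy_i}$, placed in degrees $0$ and $1$. The \v{C}ech complex of $S$ on $x_i,y_i$ is the total complex of $S\to D_i$. Hence $H^\bullet_\mm(R_H)$ is computed by a double complex, functorial in $R_H$, whose $p$-th column is
\[
\bigoplus_{|U|=p}R_H\otimes\bigotimes_{i\in U}D_i.
\]
We take the part of degree $-b$ and the spectral sequence that starts with the cohomology of the columns.

The summand indexed by $U$ vanishes in degree $-b$ unless $W\subseteq U\subseteq V(H)$. For such $U$, its part of degree $-b$ involves no variable with index outside $U$. It is the \v{C}ech complex, for the product of the standard affine covers, of the sheaf $\mathcal{O}(-b)$ on the subscheme $X_U\subseteq(\PP^1)^U$ defined by $J_{H[U]}$. The equation $x_iy_j-x_jy_i=0$ defines the diagonal of $\PP^1\times\PP^1$. So $X_U$ is a product of projective lines, one for each component $C$ of $H[U]$, and our sheaf is the external product of the sheaves $\mathcal{O}(-b(V(C)))$.

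Let $\pi$ be the partition induced by $U$. Our sheaf is pulled back along the projection $X_U\to(\PP^1)^\pi$ onto the factors whose component meets $W$. By the K\"unneth formula, this pullback identifies its cohomology with $M_\pi$, concentrated in degree $|\pi|$.

Up to the sign used in Section \ref{sec:partitions}, the horizontal differential from $U$ to $U\cup\{u\}$ is the pullback along $X_{U\cup\{u\}}\to X_U$. If both sets induce $\pi$, this map commutes with the projections to $(\PP^1)^\pi$, so it gives the identity of $M_\pi$. Otherwise the number of parts drops, and the map on cohomology is zero for degree reasons. Thus the $q$-th row of the first page is $\bigoplus_{|\pi|=q}\Hom_\K(\C(H,\pi),M_\pi)$, which proves the first assertion.

For the second assertion, note that $H$ and $H'$ define the same scheme $X_U$ when $W\subseteq U\subseteq V(H')$, while all other summands vanish for $H'$.
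\end{proof}

For the rest of this section, $G$ is connected and accessible and $R=S/J_G$. For $T\in\M(G)$, the rings $R$ and $R_T$ are Cohen-Macaulay of the same dimension. So the surjection $R\to R_T$ identifies $\omega_{R_T}$ with the submodule of $\omega_R$ annihilated by $Q_T$.

\begin{theorem}\label{thm:sum}
We have $\omega_R=\sum_{T\in\M(G)}\omega_{R_T}$.
\end{theorem}
\begin{proof}
The ideal $J_G$ has a squarefree initial ideal \cite[Section 2]{HHHKR}. Hence $\beta_{i,a}(R)\neq0$ implies $a\leq\mathbf{2}$, and all degrees of $\omega_R$ lie in $\mathbb{N}^n$. Fix $b\in\mathbb{N}^n$ with support $W$. By graded local duality, it is enough to prove that the map
\begin{equation}\label{eq:inj}
H^{n+1}_\mm(R)_{-b}\longrightarrow\bigoplus_{T\text{ adapted to }W}H^{n+1}_\mm(R_T)_{-b}
\end{equation}
is injective.

Let $T$ be adapted to $W$, and let $W\subseteq U\subseteq V\setminus T$. Then $G[U]$ is obtained from $G\setminus T$ by deleting cut vertices. By Lemma \ref{lem:unmixed}(3), what remains of each block of $G\setminus T$ is connected or empty. So the components of $G[U]$ and $\widehat G_T[U]$ have the same vertex sets, and Lemma \ref{lem:spectral} applies to $H=G$ and $H'=\widehat G_T$. Moreover, $\C(\widehat G_T,\pi)$ is the subcomplex of $\C(G,\pi)$ spanned by the sets disjoint from $T$. Its homology in degree $n+1-|\pi|$ is therefore $Z_T(G,\pi)$.

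The graph $\widehat G_T$ has $n-|T|$ vertices and $|T|+1$ components, and these components are accessible by Lemma \ref{lem:RT} and Theorem \ref{thm:CM}. By Proposition \ref{prop:cycles} and Remark \ref{rem:kunneth}, both $E_2^{p,q}(G)$ and $E_2^{p,q}(\widehat G_T)$ vanish unless $p+q=n+1$. So all these spectral sequences degenerate at $E_2$. Hence \eqref{eq:inj} respects finite filtrations, and the associated graded map is the direct sum over $\pi$ of the restriction maps
\[
\Hom_\K(Z(G,\pi),M_\pi)\longrightarrow\bigoplus_{T\text{ adapted to }W}\Hom_\K(Z_T(G,\pi),M_\pi).
\]
These are injective by Proposition \ref{prop:cycles}. Therefore \eqref{eq:inj} is injective.
\end{proof}

\begin{theorem}\label{thm:betti}
The module $\omega_R$ has a minimal generator of degree $b\in\mathbb{Z}^n$ if and only if $b=b_T$ for some essential cut set $T$. In particular,
\[
\{j:\beta_{n-1,n-1+j}(S/J_G)\neq0\}=\{\bl(G\setminus T):T\text{ is an essential cut set of }G\}.
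\]
\end{theorem}
\begin{proof}
If $Q_{T'}\subseteq Q_T$, then $\omega_{R_T}\subseteq\omega_{R_{T'}}$. By Lemma \ref{lem:essential}(1), the sum in Theorem \ref{thm:sum} may thus be restricted to the essential cut sets. By Lemma \ref{lem:RT}, every minimal generator has degree $b_T$ for some essential $T$.

Conversely, let $T$ be essential, and suppose that $\omega_R$ has no minimal generator of degree $b_T$. Then $(\omega_R)_{b_T}=(\mm\,\omega_R)_{b_T}$. Since each $\omega_{R_{T'}}$ is generated in degree $b_{T'}$, Theorem \ref{thm:sum} gives
\[
\omega_{R_T}\subseteq\sum_{b_{T'}\leq b_T,\ b_{T'}\neq b_T}\omega_{R_{T'}}.
\]
The prime $\pp_T$ contains $Q_T$, so it lies in the support of the left-hand side. Hence $Q_{T'}\subseteq\pp_T$ for some $T'$ occurring on the right. By Lemma \ref{lem:essential}(2) we get $T'=T$, a contradiction.

The last assertion follows from $|\mathbf{2}-b_T|=n-1+\bl(G\setminus T)$.
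\end{proof}

As a corollary, we obtain a combinatorial and field-independent formula for the regularity. The existence of such a formula was expected in \cite[Section 1]{BS}.

\begin{corollary}\label{cor:reg}
Let $G$ be a connected graph such that $S/J_G$ is Cohen-Macaulay. Then
\[
\reg(S/J_G)=\max\{\bl(G\setminus T):T\in\M(G)\}.
\]
\end{corollary}
\begin{proof}
Since $R$ is Cohen-Macaulay of dimension $n+1$, the least total degree of $\omega_R$ is $n+1-\reg(R)$. By Theorem \ref{thm:sum} and Lemma \ref{lem:RT}, it is also the least of the numbers $n+1-\bl(G\setminus T)$.
\end{proof}

\section{Level and pseudo-Gorenstein with arbitrary regularity}\label{sec:main}
We can now prove the two characterizations.

\begin{theorem}\label{thm:level}
Let $G$ be a connected graph with $n\geq2$ vertices and $\kappa$ cut vertices. The following are equivalent:
\begin{enumerate}
\item $S/J_G$ is level;
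\item $G$ is accessible, and $\bl(G\setminus T)=\kappa+1$ for every essential cut set $T$.
\end{enumerate}
In this case $\reg(S/J_G)=\kappa+1$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:CM}, we may assume that $G$ is accessible. By Theorem \ref{thm:betti}, $S/J_G$ is level if and only if $\bl(G\setminus T)$ takes a single value on the essential cut sets, and this value is then the regularity. The empty set is essential, and $\bl(G)=\kappa+1$.
\end{proof}

\begin{theorem}\label{thm:pseudo}
Let $G$ be a connected graph with $n$ vertices. The following are equivalent:
\begin{enumerate}
\item $S/J_G$ is pseudo-Gorenstein;
\item $G$ is accessible, exactly one cut set $T$ maximizes $\bl(G\setminus T)$, and for this set $G\setminus T$ is a disjoint union of paths (isolated vertices are allowed).
\end{enumerate}
In this case $\reg(S/J_G)=n-2|T|-1$.
\end{theorem}
\begin{proof}
Again we may assume that $G$ is accessible. Put $R=S/J_G$ and $r=\reg(R)$. By Theorem \ref{thm:sum} and Corollary \ref{cor:reg}, the lowest component of $\omega_R$ in the standard grading is
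\begin{equation}\label{eq:lowest}
(\omega_R)_{n+1-r}=\sum_{\bl(G\setminus T)=r}(\omega_{R_T})_{n+1-r}.
\end{equation}
By Lemma \ref{lem:RT}, the summand indexed by $T$ generates $\omega_{R_T}$ and has dimension $\prod_B(|V(B)|-1)$. This dimension is $1$ exactly when $G\setminus T$ is a forest. By Lemma \ref{lem:unmixed}(2), such a forest is a disjoint union of paths.

$(2)\Rightarrow(1)$ The sum \eqref{eq:lowest} has a single summand, and it has dimension $1$.

$(1)\Rightarrow(2)$ All summands in \eqref{eq:lowest} have dimension $1$ and coincide. Hence the modules $\omega_{R_T}$ that they generate coincide too. The annihilator of $\omega_{R_T}$ is $Q_T$, whose linear forms determine $T$. So there is only one summand.

Finally, $r$ is the number of edges of the forest $G\setminus T$, which has $n-|T|$ vertices and $|T|+1$ components.
\end{proof}

The next example shows how the criteria are used.

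\begin{example}\label{ex:join}
Let $H$ be a connected accessible graph that is not complete, and let $k\geq1$. Form $G$ by joining every vertex of a new clique $N$ of size $k$ to every vertex of $H$, and attaching a leaf to each vertex of $N$. The cut sets of $G$ are the proper subsets of $N$ and the sets $N\cup T$ with $T\in\M(H)$. It follows that $G$ is accessible. We have $\bl(G\setminus A)=k+1-|A|$ for $A\subsetneq N$, and $\bl(G\setminus(N\cup T))=\bl(H\setminus T)$.

A nonempty proper subset $A$ of $N$ is not essential, since each of its vertices is adjacent only to its leaf and to one further block of $G\setminus A$. On the other hand, $H\setminus T$ always has at least two blocks. So $N\cup T$ is essential in $G$ if and only if $T$ is essential in $H$. Therefore:
\begin{enumerate}
\item $G$ is level if and only if $H$ is level of regularity $k+1$;
\item $G$ is pseudo-Gorenstein if and only if $H$ is pseudo-Gorenstein of regularity greater than $k+1$, and then the two regularities agree.
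\end{enumerate}
For $k=2$ and $H$ the path $P_3$ on three vertices, $G$ has two cut vertices and regularity $3$, but it is not level. So the equality $\reg(S/J_G)=\kappa+1$ alone does not imply levelness.
\end{example}

\begin{corollary}\label{cor:numerical}
Let $n>r\geq1$.
\begin{enumerate}
\item A connected level graph of regularity $r$ has exactly $r-1$ cut vertices.
\item A connected pseudo-Gorenstein graph of regularity $r$ is a path, or has at least $1$ and at most $r-2$ cut vertices.
\item There is a connected pseudo-Gorenstein graph with $n$ vertices and regularity $r$ if and only if either $n=r+1$, or $r\geq3$ and $n-r$ is odd.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) is part of Theorem \ref{thm:level}.

(2) Let $T$ be as in Theorem \ref{thm:pseudo}. If $T=\emptyset$, then $G$ is a path. Otherwise $T$ contains a cut vertex by accessibility, and $r>\bl(G)=\kappa+1$.

(3) The condition is necessary by (2) and the equality $n-r=2|T|+1$. For the converse, start from the path $P_{r+1}$. If $r\geq3$, apply Example \ref{ex:join} repeatedly with $k=1$. Each step adds two vertices and preserves the regularity.
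\end{proof}

\begin{remark}
In a connected accessible graph with exactly one cut vertex, this vertex is adjacent to all the others \cite[Lemma 4.9]{BMS22}. So Corollary \ref{cor:numerical} contains the result of \cite{RS} that level graphs of regularity $2$ and pseudo-Gorenstein graphs of regularity $3$ are cones, with the exception of the path $P_4$. Parts (1) and (2) together also recover the theorem of \cite{GM} that connected Gorenstein graphs are paths.
\end{remark}

\section{Cactus graphs}\label{sec:cactus}
A \emph{cactus} is a connected graph whose blocks are edges or cycles. A graph is \emph{decomposable} if it is obtained by gluing two smaller graphs at a vertex that is simplicial in both. Such a graph is level, or pseudo-Gorenstein, if and only if both pieces are \cite[Proposition 2.1]{RS}. So we only consider indecomposable cacti with at least two vertices.

By \cite[Section 2]{Ri}, the Cohen-Macaulay ones are $K_2$, $K_3$ and the following graphs, which we call \emph{chains}. A chain has blocks $B_1,\dots,B_l$ with $l\geq3$ and cut vertices $v_1,\dots,v_{l-1}$, where $v_i$ lies in $B_i$ and $B_{i+1}$, and:
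\begin{itemize}
\item the end blocks $B_1$ and $B_l$ are edges or triangles, and $B_2$ and $B_{l-1}$ are $4$-cycles;
\item the remaining blocks are triangles or $4$-cycles, and no two consecutive ones are triangles;
\item the two cut vertices of each $4$-cycle are adjacent.
\end{itemize}
A \emph{run} of a chain is a maximal sequence of consecutive $4$-cycles. It is \emph{odd} or \emph{even} according to the number of its cycles.

\begin{theorem}\label{thm:cactus}
Let $G$ be an indecomposable cactus with at least two vertices.
\begin{enumerate}
\item $S/J_G$ is level if and only if $G$ is $K_2$, $K_3$ or $F_3$.
\item $S/J_G$ is pseudo-Gorenstein if and only if $G=K_2$ or $G$ is a chain of one of the following kinds:
\begin{enumerate}
\item exactly one end block is an edge, and all runs are odd;
\item both end blocks are edges, and exactly one run is even.
\end{enumerate}
\end{enumerate}
\end{theorem}
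\begin{proof}
The assertions are clear for $K_2$ and $K_3$. Let $G$ be a chain in which $q$ blocks are $4$-cycles. For every $T$ we have $\bl(G\setminus T)=\sum_i\bl(B_i\setminus T)$.

Every set $A$ of cut vertices is a cut set, since each $B_i\setminus A$ is nonempty and connected. Suppose that a cut set $T$ contains a vertex $u$ that is not a cut vertex. Then $u$ lies on a $4$-cycle $B_i$ and its opposite vertex is in $T$, so $B_i\setminus T$ has no edge. Replacing $T$ by the set of cut vertices that it contains therefore strictly increases $\bl(G\setminus T)$. So the maximum in Corollary \ref{cor:reg} is attained only on sets $A$ of cut vertices. For these,
\[
\bl(G\setminus A)=l+q-\varepsilon(A),
\]
where $\varepsilon(A)$ is the number of blocks that violate one of the following rules:
\begin{itemize}
\item[($\alpha$)] a $4$-cycle contains exactly one vertex of $A$;
\item[($\beta$)] a triangle contains at most one vertex of $A$;
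\item[($\gamma$)] an end block that is an edge contains no vertex of $A$.
\end{itemize}
Call $A$ \emph{perfect} if $\varepsilon(A)=0$. A set that obeys ($\alpha$) is determined by giving each run a \emph{type}, which records whether the first and the last cut vertex of the run belong to $A$. The type is $(0,1)$ or $(1,0)$ for an odd run, and $(0,0)$ or $(1,1)$ for an even run.

Assume first that both end blocks are edges and all runs are odd. Starting from $B_1$, the rules force every run to have type $(0,1)$, and then $B_l$ violates ($\gamma$). So no set is perfect. The two sets for which all runs have the same type satisfy $\varepsilon=1$. Hence $\reg(S/J_G)=l+q-1$, and $S/J_G$ is not pseudo-Gorenstein.

In all other cases a perfect set exists, so $\reg(S/J_G)=l+q$. Indeed, if all runs are odd, we may assume that $B_l$ is a triangle and give all runs type $(0,1)$. Otherwise we give the even runs type $(0,0)$, the odd runs before the first even run type $(0,1)$, and the other odd runs type $(1,0)$.

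(1) A level chain has regularity $l$ by Theorem \ref{thm:level}. By the above, both end blocks are edges and $q=1$, that is, $G=F_3$. Conversely, $F_3$ is level by Example \ref{ex:F3}.

(2) By Theorem \ref{thm:pseudo}, a chain is pseudo-Gorenstein if and only if it has exactly one perfect set $A$, and $A$ meets every triangle. Suppose that this holds. An even run of type $(1,1)$ could be changed to type $(0,0)$, giving a second perfect set. So all even runs have type $(0,0)$.

If there is an even run, then, as $A$ meets every triangle, all later runs have type $(1,0)$ and all earlier runs have type $(0,1)$. Thus there is only one even run. Also $v_1,v_{l-1}\notin A$, so both end blocks are edges. This is (b).

If all runs are odd, they all have the same type, so $A$ contains exactly one of $v_1$ and $v_{l-1}$. The end block that meets $A$ is a triangle by ($\gamma$), and the other one must be an edge. This is (a).

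Conversely, starting from an end block that is an edge, the rules determine the types of the runs one after another, up to and including the first even run. So in cases (a) and (b) the perfect set exhibited above is the only one, and it meets every triangle.
\end{proof}

The chain with blocks $K_2$, $C_4$, $K_3$ is the smallest one of kind (a). It is the pseudo-Gorenstein cactus with $7$ vertices and regularity $4$ that was found by computer in \cite[Section 7]{RS}.

Theorem \ref{thm:betti} locates all nonzero Betti numbers in the last homological degree, but it does not give their values. Its proof shows only that the Cohen-Macaulay type is at most $\sum_T\prod_B(|V(B)|-1)$, where $T$ runs over the essential cut sets and $B$ over the nontrivial blocks of $G\setminus T$. We leave the following question open.

\begin{question}
Is there a closed combinatorial formula for the Cohen-Macaulay type of $S/J_G$, valid for all accessible graphs $G$?
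\end{question}

\end{document}
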